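\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\newcommand{\kk}{\mathbf k}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathsf D}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coroll}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Uniqueness of dg-lifts and kernels is undecidable]{Uniqueness of dg-lifts and Fourier-Mukai kernels is undecidable}
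\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that no algorithm decides whether a Fourier-Mukai functor has a unique kernel, or equivalently a unique dg-lift, nor whether two kernels define isomorphic functors. This holds over any field, for any fixed pair of smooth projective varieties of dimension at least three. We also give a complete, infinite, set of numerical invariants of Fourier-Mukai functors.
\end{abstract}
\maketitle

\section{Introduction}

The derived category of a variety is usually handled as a \emph{triangulated category}, although it comes from a richer object, a \emph{dg-category}. A quasi-functor between pretriangulated dg-categories induces an exact functor between their homotopy categories, and is called a \emph{dg-lift} of that functor. The \emph{uniqueness problem} asks which exact functors have only one dg-lift, up to isomorphism.

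In geometry the problem has a concrete form. Fix a field $\kk$. By a \emph{variety} we mean a connected smooth projective $\kk$-scheme, and $\D(X)$ denotes the bounded derived category of coherent sheaves on $X$. A \emph{kernel} $E\in\D(X\times Y)$ defines the \emph{Fourier-Mukai functor}
\[
\Phi_E\colon\D(X)\to\D(Y),\qquad \Phi_E(A)=p_{2*}(E\otimes p_1^*A),
\]
all operations being derived. By theorems of To\"en \cite[Theorem 8.9]{To} and Lunts-Schn\"urer \cite[Theorem 1.1]{LS}, isomorphism classes of dg-lifts of an exact functor $\D(X)\to\D(Y)$ correspond to isomorphism classes of its kernels; see \cite[Section 1]{Ge}. We say that $E$ is \emph{determined by its functor} if an isomorphism of exact functors $\Phi_{E'}\cong\Phi_E$ forces $E'\cong E$.

Several sufficient conditions are known. Orlov \cite{Or} proved that $E$ is determined when $\Phi_E$ is fully faithful. Canonaco and Stellari \cite{CS1} replaced this hypothesis by the vanishing of negative extensions between images of coherent sheaves. Genovese \cite{Ge} showed that it is enough to have
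\[
\Hom(\Phi_E(\OO_X(a)),\Phi_E(\OO_X(b))[j])=0\qquad\text{for all } a,b\in\mathbb Z,\ j<0.
\]
On the other hand, Canonaco and Stellari \cite{CS2} found two kernels with the same functor on every elliptic curve over an algebraically closed field. They also proved that $\Phi_E$ always determines the cohomology sheaves of $E$, so the first case in doubt is that of a kernel with two cohomology sheaves. (For the companion problem of the existence of kernels, see \cite{RVN,CO}.)

One would like a criterion which is both necessary and sufficient. Our main theorem shows that, already for two cohomology sheaves, such a criterion has to detect the finite-dimensional representations of arbitrary finitely presented algebras.

\begin{thm}[Theorem \ref{thm:main}]
Let $X$ and $Y$ be varieties of dimension at least $3$. From a finite presentation of an associative $\kk$-algebra $R$ one can construct non-isomorphic kernels $E_R,E'_R\in\D(X\times Y)$, each with two nonzero cohomology sheaves, such that:
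\begin{enumerate}
\item if $R$ has no nonzero finite-dimensional module, then $\Phi_{E_R}\cong\Phi_{E'_R}$;
\item if some finite-dimensional $R$-module has an endomorphism with nonzero trace, then $E_R$ is determined by its functor.
\end{enumerate}
\end{thm}

In characteristic zero the two cases are complementary. For $X=Y=\PP^3$ one can take $E_R=\OO_\Delta\oplus\OO_Z(c)[3]$, where $Z$ is a thickened line whose equations are read off from the relations of $R$. Combining this with a theorem of Bridson and Wilton \cite{BW}, we obtain the following in every characteristic.

\begin{thm}[Theorem \ref{thm:undecidable}]
Fix varieties $X$ and $Y$ of dimension at least $3$. No algorithm decides whether a kernel on $X\times Y$ is determined by its functor. No algorithm decides whether two kernels on $X\times Y$ define isomorphic functors.
\end{thm}

Thus no improvement of the criteria above can be both complete and effective. Uniqueness also behaves badly in families. In characteristic zero, every infinite recursively enumerable set of integers is the uniqueness locus of a flat one-parameter family of kernels on $\PP^3\times\PP^3$ (Corollary \ref{cor:families}). Moreover, a functor can have two kernels over $\mathbb Q$ and only one modulo every odd prime (Corollary \ref{cor:modp}).

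A complete criterion does exist, if infinitely many conditions are allowed.

\begin{thm}[Theorem \ref{thm:criterion}]
For any varieties $X,Y$ and kernels $E,E'$, we have $\Phi_E\cong\Phi_{E'}$ if and only if $\dim\Hom(E,C)=\dim\Hom(E',C)$ whenever $C$ is the cone of a morphism $A\boxtimes B\to A'\boxtimes B'$.
\end{thm}

The proof of the main theorem has two halves. A representation of $R$ yields a cone $C$ which separates the kernels. In the absence of representations, a certain algebra of operators is nilpotent, and a connection preserving the resulting filtration produces an isomorphism of functors. Two coordinates are used to encode $R$ and a third to differentiate. We do not settle the cases where $X$ or $Y$ is a curve or a surface.

The first half develops \cite[Proposition 2.4 and Example 3.4]{CS2}, which concern $\PP^1$; cones between external products are also studied by Olander \cite{Ol}. Encoding finite presentations in linear algebra problems of unbounded dimension is familiar from other subjects, for instance from the work of Slofstra \cite{Sl}.

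\section{Kernels and natural splittings}

Inverse and direct images of complexes are derived. For a sheaf $M$, the symbol $M|_\Delta$ denotes the \emph{ordinary} restriction to the diagonal.

\subsection{Extensions of kernels}\label{sub:ext}
Given $\xi\colon F\to N[1]$ in $\D(X\times Y)$, we define $E_\xi$ by a distinguished triangle
\begin{equation}\label{eq:triangle}
N\to E_\xi\to F\xrightarrow{\xi}N[1].
\end{equation}
Then $E_{\lambda\xi}\cong E_\xi$ for $\lambda\in\kk^\times$. Moreover $E_\xi\cong E_0=F\oplus N$ only if $\xi=0$, as one sees by computing $\dim\Hom(E_\xi,N[1])$.

Suppose that $F$ and $G$ are coherent sheaves and $N=G[3]$. Kernels of isomorphic functors have isomorphic cohomology sheaves \cite[Theorem 1.2]{CS2}. Hence \emph{every kernel of $\Phi_{F\oplus G[3]}$ has the form $E_\xi$ with $\xi\in\Ext^4(F,G)$}.

\subsection{Negligible morphisms}
\begin{defin}
The morphism $\xi$ is \emph{negligible} if $\Phi_{E_\xi}\to\Phi_F$ has a section which is a natural transformation commuting with shifts.
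\end{defin}
It is equivalent to ask for such a retraction of $\Phi_N\to\Phi_{E_\xi}$. If $\xi$ is negligible, then $\Phi_{E_\xi}\cong\Phi_{E_0}$ as exact functors.

\begin{lemma}\label{lem:negligible}
Negligible morphisms are stable under composition with arbitrary morphisms on either side, and under inverse and direct image along a product $f\times f'$ of morphisms of varieties.
\end{lemma}
\begin{proof}
Composing $\xi$ with $N[1]\to N'[1]$ gives a morphism of triangles which is the identity on $F$, and sections can be pushed along it. Composition on the other side is dual, using retractions. The last claim follows from the isomorphisms $\Phi_{(f\times f')^*E}\cong f'^*\Phi_Ef_*$ and $\Phi_{(f\times f')_*E}\cong f'_*\Phi_Ef^*$, which are natural in $E$.
\end{proof}

Now let $X=Y$ and $F=\OO_\Delta$. We say that $\xi$ \emph{splits at} a coherent sheaf $A$ if $\Phi_{E_\xi}(A)\to A$ has a section $s$ such that $\Phi_{E_\xi}(g)s=sg$ for all $g\in\End(A)$. As above, this property is preserved by composing $\xi$ with any $N[1]\to N'[1]$.

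\begin{prop}\label{prop:extension}
Let $X$ be a threefold, $G$ a coherent sheaf on $X\times X$ with support finite over the second factor, and $\xi\in\Ext^4(\OO_\Delta,G)$. If $\xi$ splits at every coherent sheaf, then it is negligible.
\end{prop}
\begin{proof}
Put $E=E_\xi$, $F=\OO_\Delta$, $N=G[3]$. A natural section over a skeleton of $\Coh(X)$ is a solution of a system of inhomogeneous linear equations in the unknowns $s_A\in\Hom(A,\Phi_E(A))$. Each equation involves finitely many scalar unknowns. Such a system is solvable unless a finite combination of its equations reads $0=1$. A finite subsystem involves finitely many sheaves, and is solved by the diagonal components of a splitting at their direct sum. So there is a natural section $(s_A)$ over $\Coh(X)$.

To extend it to complexes we use the filtered derived category $\mathsf{DF}$ of quasi-coherent sheaves, with finite increasing filtrations \cite[3.1]{BBD}. Represent \eqref{eq:triangle} by a termwise split exact sequence of bounded complexes of vector bundles, and compute $p_{2*}$ with a finite affine \v Cech cover of the first factor. The three functors then come from exact functors on complexes. Apply them to a bounded complex $A$ with its canonical filtration $\tau_{\le p}A$. Quasi-isomorphisms are filtered quasi-isomorphisms for this filtration, so we get a triangle
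\begin{equation}\label{eq:filtered}
\widetilde\Phi_N(A)\to\widetilde\Phi_E(A)\to\widetilde\Phi_F(A)\to\widetilde\Phi_N(A)[1]
\end{equation}
in $\mathsf{DF}$, functorial in $A\in\D(X)$. Its $p$-th graded piece is the corresponding triangle for $H^p(A)[-p]$.

Let $U=\widetilde\Phi_F(A)$ and $V=\widetilde\Phi_N(A')$. The complex computing $\Hom_{\mathsf{DF}}(U,V[i])$ has a finite filtration with graded pieces $\RHom(\gr_pU,\gr_qV)$ for $q\le p$, and the pieces with $q=p$ form a quotient. The $i$-th cohomology of a piece is
\[
\Hom\bigl(H^pA,\Phi_G(H^qA')[3+i+p-q]\bigr).
\]
This vanishes for $i+p-q\ge1$, because $\Phi_G(H^qA')$ lies in degrees $\le0$ and $\Coh(X)$ has homological dimension $3$. Therefore
\begin{equation}\label{eq:gr}
\Hom_{\mathsf{DF}}(U,V[1])=0,\qquad
\Hom_{\mathsf{DF}}(U,V)\xrightarrow{\sim}\bigoplus_p\Hom(\gr_pU,\gr_pV).
\end{equation}
It follows that \eqref{eq:filtered} splits, and that it has a unique section $\tilde s_A$ with graded pieces $s_{H^pA}[-p]$. For $g\colon A\to A'$, the difference $\widetilde\Phi_E(g)\tilde s_A-\tilde s_{A'}\widetilde\Phi_F(g)$ comes from a morphism $U\to V$ with zero graded pieces, so it vanishes by \eqref{eq:gr}. After reindexing the filtration, uniqueness gives $\tilde s_{A[1]}=\tilde s_A[1]$. Forgetting the filtrations yields the required section.
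\end{proof}

\section{The uniqueness problem and test complexes}

In this section we determine what a functor remembers of its kernel.

\begin{defin}
A \emph{test complex} on $X\times Y$ is the cone of a morphism $A\boxtimes B\to A'\boxtimes B'$, with $A,A'\in\D(X)$ and $B,B'\in\D(Y)$.
\end{defin}
External products, and shifts of test complexes, are test complexes.

\begin{thm}\label{thm:criterion}
The exact functors $\Phi_E$ and $\Phi_{E'}$ are isomorphic if and only if $\dim\Hom(E,C)=\dim\Hom(E',C)$ for every test complex $C$.
\end{thm}
\begin{proof}
Write $\Hom^*$ for morphisms of all degrees. Grothendieck duality gives
\[
\Hom^*(E,A\boxtimes B)\cong\Hom^*\bigl(\Phi_E(A^\vee\otimes\omega_X[\dim X]),B\bigr),
\]
and $\Hom^*(A\boxtimes B,A'\boxtimes B')=\Hom^*(A,A')\otimes\Hom^*(B,B')$. By Yoneda's lemma, an isomorphism of exact functors $\Phi_{E'}\cong\Phi_E$ is thus the same as a family of graded isomorphisms
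\begin{equation}\label{eq:family}
\Hom^*(E,A\boxtimes B)\cong\Hom^*(E',A\boxtimes B)
\end{equation}
compatible with morphisms of all degrees between external products.

Let $P_0\to P_1$ be a morphism of external products with cone $C$, and let $r_i(E)$ be the rank of $\Hom(E,P_0[i])\to\Hom(E,P_1[i])$. Then
\begin{equation}\label{eq:ranks}
\dim\Hom(E,C[i])=\dim\Hom(E,P_1[i])+\dim\Hom(E,P_0[i+1])-r_i(E)-r_{i+1}(E).
\end{equation}
This proves that the condition is necessary.

Conversely, assume the condition. Since $r_i=0$ for $i\ll0$, formula \eqref{eq:ranks} gives $r_i(E)=r_i(E')$ for all $i$. Choose finite sets $\alpha,\beta$ of objects in skeleta of $\D(X),\D(Y)$, and put
\[
P=\Bigl(\bigoplus_{A\in\alpha}A\Bigr)\boxtimes\Bigl(\bigoplus_{B\in\beta}B\Bigr),\qquad
\Gamma=\Hom^*(P,P),\qquad M_E=\Hom^*(E,P).
\]
Every finite-dimensional graded $\Gamma$-module $M$ is the cokernel of the map $\Hom^*(P_1,P)\to\Hom^*(P_0,P)$ induced by a morphism $P_0\to P_1$ between finite sums of shifts of $P$. These sums are external products, and $\Hom_\Gamma(M,M_E)$ is the kernel of $\Hom(E,P_0)\to\Hom(E,P_1)$. Hence $\dim\Hom_\Gamma(M,M_E)=\dim\Hom_\Gamma(M,M_{E'})$ for all $M$. By the theorem of Auslander and Bongartz \cite{Bo}, these dimensions determine an object of a Hom-finite abelian category. So the set $I_{\alpha,\beta}$ of isomorphisms $M_E\to M_{E'}$ is nonempty.

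A family \eqref{eq:family} is an element of $\varprojlim I_{\alpha,\beta}$. By \cite[III, \S7.4, Theorem 1]{Bou}, this limit is nonempty provided that each $I_{\alpha,\beta}$ carries a class of subsets, stable under intersections and satisfying the descending chain condition, which contains the fibres of the transition maps and is preserved by taking images under them. For a subspace $J\subset\End_\Gamma(M_E)$ closed under multiplication, let $U(J)$ be the group of invertible elements of $1+J$. Take the class consisting of the empty set and the cosets $\varphi U(J)$. The first two properties follow from $U(J)\cap U(J')=U(J\cap J')$ and finite-dimensionality. For a fibre, take $J$ to be the kernel of restriction. For images, use that a surjection of finite-dimensional algebras $\kk\oplus J\to\kk\oplus\bar J$ is surjective on units.
\end{proof}

\begin{defin}
A morphism $\xi\colon F\to N[1]$ is \emph{visible} if $\psi\xi\ne0$ for some morphism $\psi$ from $N[1]$ to a test complex.
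\end{defin}
Clearly, if a composite $\chi\xi$ is visible then so is $\xi$.

\begin{lemma}\label{lem:visible}
\begin{enumerate}
\item If $\xi$ is visible, then $\Phi_{E_\xi}\not\cong\Phi_{E_0}$.
\item Let $\pi$ be a product of two morphisms of varieties. A morphism $\xi'\colon\pi^*F\to N[1]$ is visible if and only if its adjoint $\xi\colon F\to\pi_*N[1]$ is visible.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $\psi\colon N[1]\to C$ satisfies $\psi\xi\neq0$, the long exact sequence of \eqref{eq:triangle} gives $\dim\Hom(E_\xi,C)<\dim\Hom(E_0,C)$. Apply Theorem \ref{thm:criterion}.

(2) The functor $\pi_*$ and its right adjoint $\pi^!$ preserve external products, hence test complexes. If $\psi'\xi'\ne0$, then its adjoint $\pi_*(\psi')\xi$ is nonzero. Conversely, let $\psi\colon\pi_*N[1]\to C$ satisfy $\psi\xi\ne0$, and let $\psi'\colon N[1]\to\pi^!C$ be its adjoint. Since $\psi$ factors through $\pi_*(\psi')$, we have $\pi_*(\psi')\xi\ne0$, so $\psi'\xi'\ne0$.
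\end{proof}

\section{Kernels and finitely presented algebras}

\subsection{The construction}\label{sub:construction}
Let $R$ be a finitely presented unital associative $\kk$-algebra. We consider two conditions:
\begin{itemize}
\item[(R0)] $R$ has no nonzero finite-dimensional module;
\item[(R1)] some finite-dimensional $R$-module has an endomorphism with nonzero trace.
\end{itemize}
Call a presentation with generators $a_1,\dots,a_n$, where $n\geq1$, \emph{reduced} if each relation is a linear combination of $1$, the $a_i$, and the $a_ia_j$ with $i\ne j$. Any finite presentation can be made reduced. First add generators for subwords to lower the degrees to $2$; then replace each $a_i^2$ by $a_ia_i'$, where $a_i'$ is a new generator subject to $a_i'=a_i$. Fix a reduced presentation.

Let $S_i$ be the space of forms of degree $i$ in two variables $u,v$. The space $W=S_n$ has the basis
\[
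z=u^n,\qquad w_i=u^{n-i}v^i\quad(1\le i\le n).
\]
Let $Q\subset W\otimes W$ be spanned by the tensors $z\otimes w_i-w_i\otimes z$ and by the images of the relations of $R$ under
\[
1\mapsto z\otimes z,\qquad a_i\mapsto z\otimes w_i,\qquad a_ia_j\mapsto w_i\otimes w_j.
\]
A \emph{representation of $Q$} over a field $K\supset\kk$ is a $\kk$-linear map $\sigma\colon W\to\End_K(V)$, with $\dim_KV<\infty$, such that $\sum\sigma(a)\sigma(b)=0$ whenever $\sum a\otimes b\in Q$. Let $W_0\subset W$ be the common kernel of the \emph{characters} $\tr\circ\,\sigma$ of all representations over $\kk$.

\begin{lemma}\label{lem:algebra}
We have $W_0\subset\kk z$. If \textup{(R1)} holds, then $W_0=0$. If \textup{(R0)} holds, then $\sigma(z)$ is nilpotent in every representation of $Q$ over any field $K\supset\kk$.
\end{lemma}
\begin{proof}
No tensor $w_i\otimes w_i$ occurs in an element of $Q$. So sending one $w_i$ to $1$ and the other basis vectors to $0$ gives a representation, and $W_0\subset\kk z$. If $e$ is an endomorphism of a finite-dimensional $R$-module, then $z\mapsto e$, $w_i\mapsto ea_i$ is a representation. This gives the second claim.

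In any representation $\sigma(z)$ commutes with $\sigma(W)$. If it is not nilpotent, it is invertible on a nonzero subrepresentation, where the operators $\sigma(z)^{-1}\sigma(w_i)$ satisfy the relations of $R$. Thus, for some $r>0$, the finite type $\kk$-scheme of $r$-dimensional representations of $R$ is nonempty. A closed point of it gives an $R$-module contradicting (R0).
\end{proof}

Let $\PP^3$ have coordinates $x_0,x_1,u,v$. Let $\ell$ be the line $u=v=0$ and $L$ the subscheme defined by $(u,v)^{n+1}$. The projection $(x_0:x_1)$ makes $L$ finite over $\ell$, with
\[
\OO_L=\bigoplus_{i=0}^nS_i\otimes\OO_\ell(-i).
\]
On $\PP^3\times\PP^3$ we use primes for the coordinates of the second factor.

\begin{defin}
The subscheme $Z\subset L\times_\ell L\subset\PP^3\times\PP^3$ is cut out by the forms $\sum a(u',v')\,b(u,v)$, for $\sum a\otimes b\in Q$.
\end{defin}
Twists of sheaves on $L\times_\ell L$ are by powers of $\OO_\ell(1)$. Since $2n\ge n+1$, we have $\OO_Z|_\Delta=\OO_L$.

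Let $M$ be a coherent sheaf on $L\times_\ell L$. Local Koszul resolutions of $\OO_\Delta$ on $\PP^3\times\PP^3$ show that $\mathcal Ext^q(\OO_\Delta,M)$ vanishes for $q>3$ and equals $M|_\Delta\otimes\omega_{\PP^3}^{-1}=M|_\Delta(4)$ for $q=3$. All these sheaves are supported on a curve. So the local-to-global spectral sequence gives a surjection and an isomorphism, both natural in $M$:
\begin{equation}\label{eq:top}
\Ext^3(\OO_\Delta,M)\twoheadrightarrow H^0(M|_\Delta(4)),\qquad
\Ext^4(\OO_\Delta,M)\cong H^1(M|_\Delta(4)).
\end{equation}
In particular, for every integer $c$,
\begin{equation}\label{eq:ext}
\Ext^4(\OO_\Delta,\OO_Z(c))\cong\bigoplus_{i=0}^nS_i\otimes H^1(\OO_\ell(c+4-i)).
\end{equation}
This space does not depend on the relations of $R$. The relations will govern which of its elements are visible and which are negligible.

\subsection{Characters}
\begin{prop}\label{prop:characters}
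Every class in \eqref{eq:ext} lying outside $W_0\otimes H^1(\OO_\ell(c+4-n))$ is visible.
\end{prop}
\begin{proof}
Let $\xi=(\xi_i)$ be such a class. There are an index $i$ and a linear form $\lambda$ on $S_i$ with $(\lambda\otimes1)(\xi_i)\ne0$, such that either $i<n$, or $i=n$ and $\lambda$ is a character.

We construct a finite-dimensional graded $\kk[u,v]$-module $V_\bullet$, concentrated in degrees $0,\dots,n$, and a linear operator $y$ on it of degree $-i$, satisfying
\begin{equation}\label{eq:y}
\sum ayb=0\quad\Bigl(\sum a\otimes b\in Q\Bigr),\qquad \tr(yw)=\lambda(w)\quad(w\in S_i).
\end{equation}
If $i<n$, take $V_\bullet=\kk[u,v]/(u,v)^{i+1}$, on which $W$ acts by zero, and $y=\lambda\colon V_i\to V_0$. If $i=n$ and $\lambda$ is the character of $\sigma\colon W\to\End(V)$, take $V_j=S_j\otimes V$ for $j<n$ and $V_n=V$. Multiplication into degree $n$ is the usual one followed by $\sigma\colon W\otimes V\to V$. Let $y\colon V_n\to V_0$ be the identity. Then the only possibly nonzero component of $ayb$ is $\sigma(a)\sigma(b)\colon V_0\to V_n$, and \eqref{eq:y} holds.

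Now $A=\bigoplus_jV_j\otimes\OO_\ell(-j)$ is a coherent sheaf on $L$, locally free over $\ell$. View $\mathcal H=\mathcal End_{\OO_\ell}(A)$ as a sheaf on $L\times_\ell L$, with the first factor acting by precomposition and the second by postcomposition. By \eqref{eq:y}, $y$ is a section of $\mathcal H(-i)$ killed by the ideal of $Z$. It defines a morphism
\[
\psi\colon\OO_Z(c)\to\mathcal H(c-i).
\]
The trace kills commutators, so it induces $\mathcal H|_\Delta\to\OO_\ell$. The composite
\[
\OO_L(c+4)\xrightarrow{\psi}\mathcal H|_\Delta(c+4-i)\xrightarrow{\tr}\OO_\ell(c+4-i)
\]
is given on $S_j$ by $w\mapsto\tr(yw)$. This is $\lambda$ for $j=i$, and is zero otherwise for degree reasons. By \eqref{eq:top}, $\psi[4]\,\xi\ne0$.

Finally, put $A^*=\mathcal Hom_{\OO_\ell}(A,\OO_\ell)$, again a sheaf on $L$. Tensoring the resolution of the diagonal of $\ell\times\ell$ with $A^*\boxtimes A(c-i)$ gives an exact sequence
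\[
0\to A^*(-1)\boxtimes A(c-i-1)\xrightarrow{x_0x_1'-x_1x_0'}A^*\boxtimes A(c-i)\to\mathcal H(c-i)\to0
\]
on $\PP^3\times\PP^3$. So $\mathcal H(c-i)[4]$ is a test complex.
\end{proof}

\subsection{Connections}
In this subsection we assume (R0). We first work over the generic point of $\ell$. Set $x_0=1$, $t=x_1$, $K=\kk(t)$ and $\Lambda=K[u,v]$. Let $M$ be the generic stalk of $\OO_Z$. It is a quotient of $K[u,v,u',v']$ of finite dimension over $K$.

Let $A$ be a finitely generated $\Lambda$-module. Form the ordinary tensor product $B=M\otimes_\Lambda A$ using the unprimed variables, and let $\Lambda$ act on it through the primed ones. Then $\dim_KB<\infty$. Define
\[
\mu\colon A\to B,\qquad \mu(x)=1\otimes zx.
\]
A \emph{connection} on $A$ is a $\kk$-linear operator $\nabla$ such that $\nabla(fx)=\frac{df}{dt}x+f\nabla x$ for $f\in K$. No compatibility with $u$ and $v$ is required.

\begin{lemma}\label{lem:connection}
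There is a connection $\nabla$ on $A$ with the following property. For every $g\in\End_\Lambda(A)$ there are $h_1,h_2\in\Hom_K(A,B)$ such that
\[
\mu\circ[\nabla,g]=[u,h_1]+[v,h_2].
\]
\end{lemma}
\begin{proof}
Let $\mathcal Y$ be the space of all $y\in\End_K(A)$ which are killed on both sides by $(u,v)^{n+1}$ and satisfy $\sum ayb=0$ for all $\sum a\otimes b\in Q$. It is finite-dimensional, consists of operators of finite rank, and is stable under composition with $\End_\Lambda(A)$. Put $\mathcal N=\mathcal Yz$.

For $y\in\mathcal Y$ and $a\in W$ we have $ayz=zya$. Hence, for $y,y'\in\mathcal Y$ and $\sum a\otimes b\in Q$,
\[
\sum a(yzy')b=zy\sum ay'b=0.
\]
So $yzy'\in\mathcal Y$, and $\mathcal N$ is closed under multiplication. Next, for $y\in\mathcal Y$, the assignment $w\mapsto yw$ is a representation of $Q$ on the image of $y$. By Lemma \ref{lem:algebra}, $yz$ is nilpotent on this image, hence on $A$. A finite-dimensional algebra consisting of nilpotent elements is nilpotent. We obtain a finite filtration by $K$-subspaces
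\[
A\supset\mathcal NA\supset\mathcal N^2A\supset\dots\supset0,
\]
which is preserved by $\End_\Lambda(A)$.

Choose a $K$-basis of $A$ adapted to this filtration, and let $\nabla$ differentiate the coordinates. For $g\in\End_\Lambda(A)$, the operator $[\nabla,g]$ is $K$-linear and preserves the filtration. If $\varphi\in\Hom_\Lambda(B,A)$, then $x\mapsto\varphi(1\otimes x)$ belongs to $\mathcal Y$, so $\varphi\mu\in\mathcal N$. The finite rank operator $\varphi\mu[\nabla,g]$ is therefore nilpotent, and
\begin{equation}\label{eq:tracezero}
\tr\bigl(\varphi\circ\mu[\nabla,g]\bigr)=0\qquad\text{for all }\varphi\in\Hom_\Lambda(B,A).
\end{equation}

Since $B$ is finite-dimensional, the trace pairing identifies $\Hom_K(A,B)$ with the full dual of $\Hom_K(B,A)$. Under this identification the map $(h_1,h_2)\mapsto[u,h_1]+[v,h_2]$ is, up to sign, the transpose of $\varphi\mapsto([u,\varphi],[v,\varphi])$. Its image is thus the annihilator of $\Hom_\Lambda(B,A)$, and \eqref{eq:tracezero} finishes the proof.
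\end{proof}

\begin{prop}\label{prop:connections}
Under \textup{(R0)}, for every integer $c$, all classes in the subspace $z\otimes H^1(\OO_\ell(c+4-n))$ of \eqref{eq:ext} are negligible.
\end{prop}
\begin{proof}
Put $G=\OO_Z(n-4)$. By \eqref{eq:top}, the section $z\in H^0(\OO_L(n))$ lifts to some $\zeta\in\Ext^3(\OO_\Delta,G)$. For an effective divisor $D$ on $\ell$, let $\zeta_D$ be its image in $\Ext^3(\OO_\Delta,G(D))$. Let $\zeta_K$ be its image with coefficients in the quasi-coherent sheaf
\[
G_K=\varinjlim_DG(D)=(\eta\times\eta)_*M,
\]
where $\eta\colon\Spec\Lambda\to\PP^3$ is the natural flat affine morphism. Fix a coherent sheaf $\mathcal A$ on $\PP^3$, and apply the preceding notation to $A=\eta^*\mathcal A$.

\emph{Step 1: a splitting over $\Lambda$.} Let $\mathcal K$ be the Koszul resolution of $\Lambda$ over $\Lambda\otimes_\kk\Lambda$ on the regular sequence $t'-t,u'-u,v'-v$, with exterior generators $e_t,e_u,e_v$. Up to a nonzero scalar, $(\eta\times\eta)^*\zeta_K$ is represented by the chain map $\mathcal K\to M[3]$ sending $e_t\wedge e_u\wedge e_v$ to $z$. Let $\mathcal E$ be the cone of this map, shifted by $-1$. Ordinary tensor product gives an exact sequence of complexes, functorial in $A$,
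\begin{equation}\label{eq:local}
0\to B[2]\to\mathcal E\otimes_\Lambda A\to\mathcal K\otimes_\Lambda A\to0.
\end{equation}
Here $\mathcal K\otimes_\Lambda A$ is a free resolution of $A$. The complex $\Hom_\Lambda(\mathcal K\otimes_\Lambda A,B)$ is the Koszul cochain complex of the operators $[t,-],[u,-],[v,-]$ on $\Hom_\kk(A,B)$, and the connecting morphism of \eqref{eq:local} is, up to sign, the $3$-cochain $\mu$.

Choose $\nabla$ as in Lemma \ref{lem:connection}. Let $h$ be the $2$-cochain with value $-\mu\nabla$ on $e_u\wedge e_v$ and with no other components. Its coboundary is $[t,-\mu\nabla]=\mu$. So $h$ defines a section $s$ of \eqref{eq:local}.

For $g\in\End_\Lambda(A)$ we have $(1\otimes g)\mu=\mu g$. The difference $gs-sg$ is therefore, up to sign, the $2$-cocycle with value $\mu[\nabla,g]$ on $e_u\wedge e_v$ and with no other components. This is the coboundary of the $1$-cochain with values $0,-h_2,h_1$ on $e_t,e_u,e_v$, because $h_1$ and $h_2$ commute with $t$. Hence $s$ commutes with $\End_\Lambda(A)$ in the derived category of $\Lambda$.

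\emph{Step 2: $\zeta_K$ splits at $\mathcal A$.} Consider the triangle
\begin{equation}\label{eq:global}
\Phi_{G_K}(\mathcal A)[2]\to\Phi_{E_{\zeta_K}}(\mathcal A)\to\mathcal A\to\Phi_{G_K}(\mathcal A)[3].
\end{equation}
Restriction along $\eta\times\eta$, followed by the map from the derived to the ordinary tensor product, gives a morphism from the inverse image of \eqref{eq:global} under $\eta$ to the triangle of \eqref{eq:local}. It is the identity on $A$ and commutes with $\End(\mathcal A)$. Since $\Phi_{G_K}(\mathcal A)=\eta_*(M\otimes^{\mathbb L}_\Lambda A)$, it induces maps
\[
\Hom(\mathcal A,\Phi_{G_K}(\mathcal A)[i])=\Hom_\Lambda(A,M\otimes^{\mathbb L}_\Lambda A[i])\to\Ext^i_\Lambda(A,B).
\]
As $\Lambda$ has global dimension $2$, these maps are bijective for $i\ge2$, and both sides vanish for $i=3$. So both triangles split. Their sections form torsors under the groups with $i=2$, and hence correspond bijectively. The differences $gs-sg$ lie in the same groups, and they correspond as well. Step 1 now shows that $\zeta_K$ splits at $\mathcal A$.

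\emph{Step 3: some $\zeta_D$ splits at $\mathcal A$.} Represent $\zeta$ by a chain map from a resolution of $\OO_\Delta$ to $G[3]$. The $E_{\zeta_D}$ then form a directed system of complexes with colimit $E_{\zeta_K}$. The functor $E\mapsto\Hom(\mathcal A,\Phi_E(\mathcal A))$ commutes with this colimit, since $\mathcal A$ is perfect. A splitting at $\mathcal A$ is one morphism subject to finitely many equations, because $\End(\mathcal A)$ is finite-dimensional. So it descends to some $D$.

\emph{Step 4: conclusion.} Let $m=c+4-n$ and $\gamma\in H^1(\OO_\ell(m))=\Ext^1(\OO_\ell,\OO_\ell(m))$. Tensoring the extension $\gamma$ with $G$ over $\OO_\ell$ gives a locally split exact sequence, with connecting morphism $\gamma_G\colon G\to\OO_Z(c)[1]$. Applying $(-)|_\Delta(4)$ to it gives the extension $\gamma$ tensored with $\OO_L(n)$. By \eqref{eq:top}, the composite of $\zeta$ and $\gamma_G$ is thus $\pm z\otimes\gamma$.

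For every $D$, the map $\Ext^1(\OO_\ell(D),\OO_\ell(m))\to\Ext^1(\OO_\ell,\OO_\ell(m))$ is surjective. Hence $\gamma_G$ factors through $G\to G(D)$, and $z\otimes\gamma$ factors through $\zeta_D$. By Step 3, $z\otimes\gamma$ splits at $\mathcal A$. Since $\mathcal A$ was arbitrary, Proposition \ref{prop:extension} applies.
\end{proof}

\subsection{Uniqueness of kernels}
On $\PP^3$ we can now count the kernels.

\begin{thm}\label{thm:P3}
Let $E=\OO_\Delta\oplus\OO_Z(n-6)[3]\in\D(\PP^3\times\PP^3)$. Up to isomorphism, $\Phi_E$ has exactly two kernels if \textup{(R0)} holds, and exactly one if \textup{(R1)} holds.
\end{thm}
\begin{proof}
For $c=n-6$, the space \eqref{eq:ext} is $W\otimes H^1(\OO_\ell(-2))\cong W$. By Subsection \ref{sub:ext}, Proposition \ref{prop:characters} and Lemma \ref{lem:visible}, every kernel of $\Phi_E$ is some $E_\xi$ with $\xi\in W_0\subset\kk z$. Under (R1) we have $W_0=0$. Under (R0), the non-isomorphic kernels $E_0$ and $E_z$ both occur, by Proposition \ref{prop:connections}.
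\end{proof}

\begin{thm}\label{thm:main}
Let $X$ and $Y$ be varieties of dimension at least $3$. From a finite presentation of $R$ one can construct non-isomorphic kernels $E_R,E'_R\in\D(X\times Y)$, with cohomology in degrees $0$ and $-3$, such that:
\begin{enumerate}
\item if \textup{(R0)} holds, then $\Phi_{E_R}\cong\Phi_{E'_R}$;
\item if \textup{(R1)} holds, then $E_R$ is determined by its functor.
\end{enumerate}
\end{thm}
\begin{proof}
We begin with some choices which do not depend on $R$. Put $d=\dim X$ and $e=\dim Y$. Let $\pi\colon X\times Y\to\PP^d\times\PP^e$ be a product of two finite surjective morphisms; it is flat. Let $\iota\colon\PP^3\times\PP^3\to\PP^d\times\PP^e$ be the embedding given by the first four coordinates of each factor. Let $T\subset\PP^d\times\PP^e$ be defined by the $2\times2$ minors of the $2\times4$ matrix of these coordinates. Near the image of $\iota$, the scheme $T$ is the preimage of $\Delta$ under the product of the linear projections, which is a flat retraction of $\iota$. Thus $\iota^*\OO_T=\OO_\Delta$.

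The vector bundle $\mathcal V=\iota^*\pi_*\OO_{X\times Y}$ admits inclusions
\[
\OO\subset\mathcal V\subset\OO(r,r)^{\oplus b}
\]
with locally free quotients $\mathcal Q_1,\mathcal Q_2$, where the first inclusion is the unit and $r,b$ are suitable integers. Fix $c\le-6$ such that the $\mathcal Q_j|_\ell(c+4)$ have no nonzero sections, with $\ell$ embedded diagonally.

Now choose a reduced presentation of $R$ and form $L$ and $Z$. The sheaves $\mathcal Q_j|_L(c+4)$ have no nonzero sections either, since they are filtered by sums of $\mathcal Q_j|_\ell(c+4-i)$ with $i\ge0$. By \eqref{eq:top}, both maps
\begin{equation}\label{eq:inj}
\Ext^4(\OO_\Delta,\OO_Z(c))\to\Ext^4(\OO_\Delta,\OO_Z(c)\otimes\mathcal V)\to\Ext^4(\OO_\Delta,\OO_Z(c+2r))^{\oplus b}
\end{equation}
are injective. Define sheaves $F,G$ and a kernel $E_R$ by
\[
F=\pi^*\OO_T,\qquad G=\pi^*\iota_*\OO_Z(c),\qquad E_R=F\oplus G[3].
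\]
Adjunction along $\pi$ and $\iota$, together with the projection formula, gives
\begin{equation}\label{eq:adj}
\Ext^4(F,G)\cong\Ext^4\bigl(\OO_T,\iota_*(\OO_Z(c)\otimes\mathcal V)\bigr)\cong\Ext^4(\OO_\Delta,\OO_Z(c)\otimes\mathcal V).
\end{equation}
Choose a nonzero $\gamma\in H^1(\OO_\ell(c+4-n))$ defined over the prime field. Let $\xi_1\colon\OO_T\to\iota_*\OO_Z(c)[4]$ be the composite of $\OO_T\to\iota_*\OO_\Delta$ with $\iota_*(z\otimes\gamma)$. Put $\xi=\pi^*\xi_1$ and $E_R'=E_\xi$. Under \eqref{eq:adj}, $\xi$ corresponds to the image of $z\otimes\gamma$ by the first map of \eqref{eq:inj}. So $\xi\ne0$, and $E'_R\not\cong E_R$.

If (R0) holds, then $\xi$ is negligible by Proposition \ref{prop:connections} and Lemma \ref{lem:negligible}. This proves (1).

If (R1) holds, then $W_0=0$, and every nonzero class in $\Ext^4(\OO_\Delta,\OO_Z(c+2r))$ is visible by Proposition \ref{prop:characters}. By \eqref{eq:inj} and Lemma \ref{lem:visible}(2), the same is true of $\Ext^4(F,G)$. Now (2) follows from Subsection \ref{sub:ext} and Lemma \ref{lem:visible}(1).
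\end{proof}

\section{Applications}

We first specify the inputs of our decision problems, so that they make sense over any field. Fix $X$, $Y$, $\pi$ and $c$ as in the last proof. An input is a bounded complex of finitely presented bigraded modules over the coordinate ring of $\PP^d\times\PP^e$, with coefficients in the prime field. It stands for the inverse image under $\pi$ of the associated complex of sheaves.

If $R$ is presented over the prime field, then inputs representing $E_R$ and $E'_R$ can be computed from the presentation. Indeed, $T$ and $Z$ are given by explicit equations, and $\xi_1$ is obtained by linear algebra from free resolutions.

\begin{thm}\label{thm:undecidable}
Let $X$ and $Y$ be varieties of dimension at least $3$ over any field. No algorithm decides whether a given kernel on $X\times Y$ is determined by its functor. No algorithm decides whether two given kernels define isomorphic functors.
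\end{thm}
\begin{proof}
By \cite[Theorem A]{BW}, it is undecidable whether a finitely presented group $H$ has a nontrivial finite quotient. The abelianization of $H$ is computable, and the answer is positive when it is nontrivial. So the problem remains undecidable for perfect groups. Given a perfect group $H$ with generators $g_1,\dots,g_m$, adjoin free variables to its group algebra and set
\[
R=\kk H\langle b_1,\dots,b_m\rangle\Big/\Bigl(\sum_i(g_i-1)b_i-1\Bigr).
\]
This algebra is finitely presented over the prime field.

Suppose that $H$ has no nontrivial finite quotient. Finitely generated linear groups are residually finite \cite{Mal}, so $H$ acts trivially on any finite-dimensional $R$-module. The defining relation then forces the module to be zero, and (R0) holds.

Suppose that $H$ has a nontrivial finite quotient $\bar H$, and let $I\subset\kk\bar H$ be the augmentation ideal. Since $\bar H$ is perfect, $I=I^2=\sum_i(g_i-1)I$. So there are linear operators $b_i$ making $I$ an $R$-module. If $\dim I\ne0$ in $\kk$, the identity has nonzero trace. Otherwise $|\bar H|=1$ in $\kk$, so $|\bar H|$ is prime to the characteristic. In that case $\bar H$ has a nontrivial absolutely irreducible representation $V$ over a finite separable extension $\kk'$ of $\kk$, and $\dim_{\kk'}V$ divides $|\bar H|$. Again $V=\sum_i(g_i-1)V$, so there are $\kk'$-linear operators $b_i$ making $V$ an $R$-module. Multiplication by an element of $\kk'$ of nonzero trace is an endomorphism of this module with nonzero trace. In either case (R1) holds.

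By Theorem \ref{thm:main}, the following are therefore equivalent: $H$ has a nontrivial finite quotient; $E_R$ is determined by its functor; $\Phi_{E_R}\not\cong\Phi_{E'_R}$.
\end{proof}

\begin{remark}
By the correspondence recalled in the introduction, uniqueness of dg-lifts is undecidable too. For $X=Y=\PP^3$, the dg-category involved is the triangulated hull of the $\kk$-linear category with the four objects $\OO,\dots,\OO(3)$ \cite{Be}. So undecidability occurs within the algebraic setting of \cite{Ge}, once the vanishing hypothesis is dropped.
\end{remark}

For the last two applications we use the familiar integrality of finite-dimensional representations of $\mathfrak{sl}_2$. The central element $\Omega=(h+1)^2+4fe$ of $U(\mathfrak{sl}_2)$ acts by $N^2$ on the $N$-dimensional symmetric power of the standard representation. In characteristic zero, the numbers $N^2$ with $N\ge1$ are its only eigenvalues on finite-dimensional modules.

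\begin{coroll}\label{cor:families}
Let $\kk$ have characteristic zero, and let $\Sigma\subset\mathbb Z$ be infinite and recursively enumerable. There are an integer $c$ and a flat family of closed subschemes $Z_s\subset\PP^3\times\PP^3$, parametrized by $\mathbb A^1$, with the following property. For $s\in\kk$, the functor defined by $\OO_\Delta\oplus\OO_{Z_s}(c)[3]$ has exactly one kernel if $s\in\Sigma$, and exactly two otherwise.
\end{coroll}
\begin{proof}
By the Davis-Putnam-Robinson-Matiyasevich theorem \cite{Mat}, there is an integer polynomial $p$ such that $\Sigma$ is the set of values of $y_0$ in the integer solutions of $p(y_0,\dots,y_r)=0$. Take the tensor product of $2r+2$ copies of $U(\mathfrak{sl}_2)$, and adjoin central elements $\nu_i$ with $\nu_i^2=\Omega_i$. Put $y_j=\nu_{2j+1}+\nu_{2j+2}$, and let $R'$ be the quotient by $p(y_0,\dots,y_r)$. Set $R_s=R'/(y_0-s)$.

On a nonzero finite-dimensional $R_s$-module the $\nu_i$ commute and have integer eigenvalues. A common eigenvector shows that $s\in\Sigma$. Conversely, given an integer solution with $y_0=s$, write each $y_j$ as a sum of two nonzero integers $\nu_i$. The tensor product of the simple modules of dimensions $|\nu_i|$ is then an $R_s$-module. So (R1) holds for $s\in\Sigma$, and (R0) holds otherwise.

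Choose a reduced presentation of $R'$ with $a_1=y_0$, and let $Q'$ be its space of tensors. The space attached to $R_s$ is $Q_s=Q'+\kk(z\otimes w_1-s\,z\otimes z)$. The last tensor is not in the span of $Q'$ for any $s\in\bar\kk$. Otherwise $y_0$ would act by $s$ on all finite-dimensional $R'$-modules, whereas $\Sigma$ has more than one element. Hence the $Q_s$ form a subbundle of $W\otimes W$ over $\mathbb A^1$, and the family $Z_s$ is flat. Apply Theorem \ref{thm:P3}.
\end{proof}

In particular, being determined by one's functor is not a constructible property of kernels. Nor is its failure preserved by reduction modulo almost all primes.

\begin{coroll}\label{cor:modp}
There are a closed subscheme $Z\subset\PP^3_{\mathbb Z}\times\PP^3_{\mathbb Z}$ and an integer $c$ such that the functor defined by $\OO_\Delta\oplus\OO_{Z_\kk}(c)[3]$ has exactly two kernels when $\kk$ has characteristic zero, and exactly one when $\kk$ has odd characteristic.
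\end{coroll}
\begin{proof}
Carry out the construction of Subsection \ref{sub:construction} with a reduced presentation of $U(\mathfrak{sl}_2)/(4\Omega-1)$ over $\mathbb Z$. In characteristic zero (R0) holds. In odd characteristic $p$, the symmetric power of dimension $(p+1)/2$ is a module over this algebra, and its identity has nonzero trace. Apply Theorem \ref{thm:P3}.
\end{proof}

\end{document}
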